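\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\title{The Erd\H{o}s-Tuza-Valtr Conjecture to Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, Tuza, and Valtr conjectured a formula for the largest size of a planar set in general position with no convex $n$-gon, no $a$-cap and no $b$-cup. Baek proved the formula for $a=4$. For fixed $a\geq 5$, the cups-caps theorem gives its leading term but not the next one.

We prove that the second term is correct for every $a$. Namely, a set with no $a$-cap and no convex $n$-gon has at most $\binom{n-1}{a-2}+O(a^5n^{-1/11})\binom{n-2}{a-3}$ points, uniformly for $4\leq a\leq n^{1/55}$. Consequently, for each fixed $a$, the size of the largest convex polygon guaranteed among $M$ points with no $a$-cap is exactly the conjectured one for almost all $M$, and is at most one smaller for all large $M$.
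\end{abstract}

\maketitle

\section{Introduction}

All point sets in this paper are finite subsets of the plane in \emph{general position}: no line contains three of the points, and no vertical line contains two. An \emph{$n$-gon} is a set of $n$ points, each of which is a vertex of their convex hull. Write $N(n)$ for the largest size of a point set without an $n$-gon.

\begin{conjecture}[Erd\H{o}s-Szekeres \cite{ES35,ES60}]
\label{conj:es}
The equality $N(n)=2^{n-2}$ holds for all $n\geq 3$.
\end{conjecture}

Erd\H{o}s and Szekeres proved that $2^{n-2}\leq N(n)\leq\binom{2n-4}{n-2}$, and the conjecture has been verified for $n\leq 6$ \cite{SP}. Suk \cite{Suk} showed that $N(n)=2^{n+o(n)}$. The error in the exponent was lowered to $O(\sqrt{n\log n})$ by Holmsen, Mojarrad, Pach, and Tardos \cite{HMPT}, and to $O(n^{1/3})$ by Hu, Shao, and Shen \cite{HSS}. A very recent preprint \cite{Poly} announces the conjecture up to a polynomial factor. Baek and Balko \cite{BB} proved that $2^{n-2}$ is the exact threshold for a relaxation of $n$-gons called split polygons, and settled the conjecture for decomposable sets.

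Our subject is a refinement of Conjecture \ref{conj:es} that also keeps track of caps and cups.

\begin{definition}
A sequence of $k$ points, listed from left to right, is a \emph{$k$-cap} if the slopes between consecutive points decrease, and a \emph{$k$-cup} if they increase. A \emph{triplet} is a triple $(n,a,b)$ of integers with $2\leq a,b\leq n\leq a+b-2$. For a triplet, $N(n,a,b)$ denotes the largest size of a point set having no $n$-gon, no $a$-cap and no $b$-cup, and we put
$$E(n,a,b)=\sum_{i=n-b}^{a-2}\binom{n-2}{i}.$$
\end{definition}

\begin{conjecture}[Erd\H{o}s-Tuza-Valtr \cite{ETV}]
\label{conj:etv}
Every triplet satisfies $N(n,a,b)=E(n,a,b)$.
\end{conjecture}

\begin{theorem}[\cite{ETV}]
\label{thm:etv}
Every triplet satisfies $N(n,a,b)\geq E(n,a,b)$. Moreover, each of Conjectures \ref{conj:es} and \ref{conj:etv} implies the other.
\end{theorem}

The \emph{cups-caps theorem} \cite{ES35} says that a point set with no $a$-cap and no $b$-cup has at most $\binom{a+b-4}{a-2}$ points. This settles Conjecture \ref{conj:etv} when $n\geq a+b-3$. Baek obtained an infinite family of further cases.

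\begin{theorem}[Baek \cite{Baek}]
\label{thm:baek}
For $n\geq 4$ we have $N(n,4,n)=E(n,4,n)=\binom{n-1}{2}+1$.
\end{theorem}

Now fix $a\geq 5$ and let $n$ grow. The conjectured value is
$$E(n,a,n)=\binom{n-1}{a-2}+O_a(n^{a-4}).$$
It increases by about $\binom{n-2}{a-3}$ when $n$ increases by one, so $\binom{n-2}{a-3}$ points are worth one vertex of the polygon. The cups-caps bound $\binom{n+a-4}{a-2}$ exceeds $E(n,a,n)$ by $(a-3+o(1))\binom{n-2}{a-3}$. The estimates for $N(n)$ above have exponentially large errors and give nothing at this scale, and we know of no earlier result that lowers the coefficient $a-3$ for any $a\geq5$. We lower it to zero for all $a$.

\begin{theorem}[Main Theorem]
\label{thm:main}
There is an absolute constant $c$ such that, whenever $4\leq a\leq n^{1/55}$, a point set with no $a$-cap and no $n$-gon has at most
$$\binom{n-1}{a-2}+\frac{c\,a^5}{n^{1/11}}\binom{n-2}{a-3}$$
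points. Consequently, every triplet $(n,a,b)$ with $4\leq a\leq n^{1/55}$ satisfies
$$0\leq N(n,a,b)-E(n,a,b)\leq \frac{c\,a^5}{n^{1/11}}\binom{n-2}{a-3}.$$
\end{theorem}

For example, $N(n,5,n)=n^3/6-n^2+O(n^{21/11})$, where the cups-caps theorem gives the upper bound $(n^3-n)/6$. By reflection, the roles of $a$ and $b$ can be exchanged.

Theorem \ref{thm:main} has two consequences for the size of the polygon. The first is that Conjecture \ref{conj:etv} holds up to one vertex when $a$ is small compared with $n$. The cups-caps theorem loses up to $a-3$ vertices here.

\begin{corollary}
\label{cor:one}
There is an absolute constant $c'$ such that, for every triplet with $a\geq4$ and $n\geq c'a^{55}$, any set of more than $E(n,a,b)$ points contains an $a$-cap, a $b$-cup or an $(n-1)$-gon.
\end{corollary}

The second is that even this one vertex is rarely lost. Let $g_a(M)$ be the largest $n$ such that every set of $M$ points with no $a$-cap contains an $n$-gon. Conjecture \ref{conj:etv} predicts that $g_a(M)=n$ for
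\begin{equation}
\label{eq:range}
E(n,a,n)<M\leq E(n+1,a,n+1).
\end{equation}

\begin{corollary}
\label{cor:density}
If $4\leq a\leq n^{1/55}$, then the proportion of integers $M$ in the range \eqref{eq:range} with $g_a(M)\neq n$ is at most $c\,a^5n^{-1/11}$. In particular, for every fixed $a$, the predicted value of $g_a(M)$ is correct on a set of integers $M$ of density one.
\end{corollary}

Our result is asymptotic. It does not determine $N(n,a,n)$ exactly for any $a\geq5$, and for $a=4$ Theorem \ref{thm:baek} is sharper.

Section \ref{sec:chains} recalls the $\alpha$-statistic, which embeds the point set in a grid simplex, and introduces a class of cups called \emph{tame chains}. Section \ref{sec:address} shows that a set with no long tame chain almost fits in a smaller simplex, of size $\binom{n-1}{a-2}$ (Theorem \ref{thm:address}). Section \ref{sec:closing} gives a condition under which a long cup can be closed up to an $n$-gon. Section \ref{sec:splicing} splices tame chains together until this condition is met, and concludes that in the absence of $n$-gons a few points meet all long tame chains (Theorem \ref{thm:hitting}).

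\section{The $\alpha$-statistic and tame chains}
\label{sec:chains}

Fix integers $4\leq a\leq n^{1/55}$ and a point set $S$ with no $a$-cap and no $n$-gon. Put $d=a-2$. We write $p<q$ if $p$ is to the left of $q$, and then call $pq$ an \emph{edge}. The \emph{length} of a cap or cup is its number of edges. So caps in $S$ have length at most $d$, and cups have length at most $n-2$.

All implied constants are absolute. Intervals consist of integers. Inequalities and floors of vectors are taken entrywise, $\ee_i$ is the $i$th unit vector, and $z^{(i)}$ is the vector $z$ with its $i$th entry deleted.

The next definition is that of Baek \cite{Baek}, which builds on Moshkovitz and Shapira \cite{MS}, except that we count edges instead of points.

\begin{definition}
The \emph{label} $s(pq)\in[1,d]$ of an edge is the largest length of a cap in $S$ with first edge $pq$. Its \emph{level} $\lambda(pq)$ is the largest length of a cup in $S$ with last edge $pq$. For $1\leq i\leq d$, let $\alpha_i(q)$ be the largest level of an edge $pq$ of label at most $i$, or $0$ if there is no such edge. The \emph{$\alpha$-statistic} of $q$ is $\alpha(q)=(\alpha_1(q),\dots,\alpha_d(q))$. It lies in the simplex
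$$T=\{z\in\ZZ^d : 0\leq z_1\leq\dots\leq z_d\leq n-2\}.$$
\end{definition}

Labels, levels and $\alpha$ are always computed in $S$, even when we work with a subset.

\begin{lemma}
\label{lem:alpha}
The following hold.
\begin{enumerate}
\item If $p<q<r$ and $s(pq)\leq s(qr)$, then $pqr$ is a cup.
\item If $p<q<r$ and $\lambda(pq)\geq\lambda(qr)$, then $pqr$ is a cap.
\item If $s(pq)=i$, then $\alpha_i(p)<\lambda(pq)\leq\alpha_i(q)$. In particular, $\alpha$ is injective.
\item If $p\neq q$ and $\alpha(p)\leq\alpha(q)$, then $p<q$. If moreover $\alpha(q)-\alpha(p)$ is a multiple of $\ee_i$, then $s(pq)=i$.
\item If $\alpha(q)-\alpha(p)=\ee_i-\ee_j$ with $i\neq j$, then either $p<q$ and $s(pq)=i$, or $q<p$ and $s(qp)=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $pqr$ is a cap, then $p$ extends every cap with first edge $qr$, so $s(pq)>s(qr)$. This gives (1), and (2) is similar. By (1), an edge $pq$ of label $i$ extends every cup that ends at $p$ with a label at most $i$. This gives (3), from which (4) and (5) follow.
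\end{proof}

An element of $T\setminus\alpha(S)$ is a \emph{hole}. We measure errors in terms of
$$U=\binom{n+d-3}{d-1}.$$
Since $d^2\leq n$, we have $U=O\bigl(\binom{n-2}{d-1}\bigr)$. Pascal's rule gives
\begin{equation}
\label{eq:holes}
|T|-\binom{n-1}{d}=\binom{n+d-2}{d}-\binom{n-1}{d}\leq dU.
\end{equation}
The elements of $T$ correspond to multisets of size $d$ from $[0,n-2]$. For $1\leq k\leq d$, the number of them that contain a prescribed multiset of size $k$ is
\begin{equation}
\label{eq:count}
\binom{n-2+d-k}{d-k}\leq\Bigl(\frac dn\Bigr)^{k-1}U.
\end{equation}

\begin{definition}
A \emph{chain} of length $\ell\geq1$ is a sequence $p_0<p_1<\dots<p_\ell$ in $S$ in which the labels $s(p_{t-1}p_t)$ are nondecreasing. It is \emph{long} if $\ell\geq n-d$.

A \emph{flag} of the chain is a pair $(p_t,i)$, where $i$ is the label of an edge of the chain at $p_t$. Flags are ordered by $t$ and then by $i$. The flag $f=(p_t,i)$ has \emph{label} $i$, \emph{time} $\alpha_i(p_t)$, \emph{lag} $\alpha_i(p_t)-t$, and \emph{track} $\tau(f)=\alpha(p_t)^{(i)}\in\ZZ^{d-1}$.
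\end{definition}

Every chain is a cup by Lemma \ref{lem:alpha}(1). The example to keep in mind has an almost constant track $(y_1,\dots,y_{d-1})$. It starts near $(0,y_1,\dots,y_{d-1})$ and moves in direction $\ee_1$ until time $y_1$. It then turns and moves in direction $\ee_2$ until time $y_2$, and so on, ending near $(y_1,\dots,y_{d-1},n-2)$.

\begin{lemma}
\label{lem:lag}
Time and lag are nondecreasing along a chain. In a long chain, all lags lie in $[0,d-2]$, the first time is at most $d-2$, the last time is at least $n-d$, and the times of consecutive flags differ by less than $d$.
\end{lemma}

\begin{proof}
From $(p_t,i)$ to $(p_{t+1},i)$ the time increases by at least one, and from $(p_t,i)$ to $(p_t,i')$ with $i<i'$ it does not decrease. The first lag is nonnegative, and the last lag of a long chain is at most $(n-2)-(n-d)$. The rest follows because the time equals $t$ plus the lag.
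\end{proof}

We use two scales,
$$K=\lceil n^{4/11}\rceil\qquad\text{and}\qquad L=K\lceil n^{6/11}\rceil.$$
Our assumption on $a$ ensures that $10d\leq K\leq L/10$.

\begin{definition}
A \emph{type} is a sequence $(I_1,\dots,I_{d-1})$ of intervals $I_j=[c_jL,(c_j+1)L)$, where the $c_j$ are integers with $c_1\geq3$, $c_{j+1}\geq c_j+3$ and $(c_{d-1}+3)L\leq n$. A chain \emph{has this type} if all its tracks lie in $I_1\times\dots\times I_{d-1}$. Its \emph{$j$th turn} then consists of the flags whose time lies in $I_j$.
\end{definition}

The intervals of a type lie in $[3L,n-2L)$ and are more than $2L$ apart. The flags of a turn are consecutive by Lemma \ref{lem:lag}.

\begin{lemma}
\label{lem:turn}
Let $C$ be a chain of type $(I_1,\dots,I_{d-1})$.
\begin{enumerate}
\item If $f=(p,i)$ is in the $j$th turn, then $i\in\{j,j+1\}$, and $\alpha_j(p),\alpha_{j+1}(p)$ are the time of $f$ and $\tau_j(f)$ in some order. We have $i=j$ if the time is less than $\tau_j(f)$, and $i=j+1$ if it is greater.
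\item If $C$ is long, then its first label is $1$, its last label is $d$, and any $d$ consecutive integers in $I_j$ include the time of a flag.
\end{enumerate}
\end{lemma}

\begin{proof}
The time of a flag $f$ of label $i$ is at least $\tau_{i-1}(f)\in I_{i-1}$ if $i>1$, and at most $\tau_i(f)\in I_i$ if $i<d$. This gives (1) and, together with Lemma \ref{lem:lag}, also (2).
\end{proof}

\begin{definition}
The $j$th turn of a chain is \emph{flat} if each coordinate $\alpha_k$ with $k\notin\{j,j+1\}$ is constant on the points of its flags. A sequence of flags has \emph{rise at most $r$} if $\tau_k(f')\leq\tau_k(f)+r$ for all $k$ whenever $f$ precedes $f'$. A chain is \emph{tame} if it has a type, all its turns are flat, and its rise is at most $2K$.
\end{definition}

\section{Sets with no long tame chain}
\label{sec:address}

A subset of $S$ with no cup of length $n-d$ has at most $\binom{n-1}{d}$ points by the cups-caps theorem. Here we show that forbidding only the tame chains of this length has almost the same effect.

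\begin{theorem}
\label{thm:address}
If $S'\subseteq S$ contains no long tame chain, then
$$|S'|\leq\binom{n-1}{d}+O(d^5n^{-1/11}U).$$
\end{theorem}

We will replace $\alpha(p)$ by a new vector, the address of $p$. It records the lengths of certain tame chains ending at $p$, and the address itself decides which chains count. Fix $S'$ as in the theorem.

\begin{definition}
A vector $v\in\ZZ^{d-1}$ is \emph{spread} if $v\in I_1\times\dots\times I_{d-1}$ for some type and $(v_j\bmod L)<L-K$ for all $j$. In that case, a \emph{$v$-chain} is a tame chain in $S'$ of this type, all of whose tracks are at least $K\lfloor v/K\rfloor$.

Let $p\in S'$ and $1\leq i\leq d$. If $v$ is not spread, put $\phi_i(p,v)=\alpha_i(p)$. If $v$ is spread, let $\phi_i(p,v)$ be the maximum of $0$, of $\alpha_i(p)-d+1$, and of the lengths of all $v$-chains that end at $p$ with a label at most $i$.

An \emph{address} of $p$ is a vector $w\in\ZZ^d$ such that $w_i=\phi_i(p,w^{(i)})$ for all $i$.
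\end{definition}

The number $\phi_i(p,v)$ is nondecreasing in $i$. Since $K$ divides $L$, it depends on $v$ only through $\lfloor v/K\rfloor$. It always lies in the interval
$$W_i(p)=[\max\{0,\alpha_i(p)-d+1\},\ \alpha_i(p)].$$

\begin{lemma}
\label{lem:injective}
No two points of $S'$ have a common address.
\end{lemma}

\begin{proof}
Suppose that $p<q$ both have the address $w$. Put $i=s(pq)$ and $v=w^{(i)}$. Since $\alpha_i(p)<\alpha_i(q)$, the vector $v$ is spread, and
$$w_i\geq\alpha_i(q)-d+1>\alpha_i(p)-d+1.$$
So either $w_i=0$, or some $v$-chain of length $w_i$ ends at $p$ with a label at most $i$. Let $C$ be the edge $pq$ in the first case, and that $v$-chain followed by $q$ in the second. It suffices to show that the chain $C$ is a $v$-chain, since then $\phi_i(q,v)\geq w_i+1$, a contradiction.

The only flags of $C$ that can be new are $(p,i)$ and $(q,i)$. The $k$th entries of their tracks lie in $[v_k,v_k+d)$. Hence $C$ has the required type, all its tracks are at least $K\lfloor v/K\rfloor$, and its rise is at most $2K$.

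The $j$th turn can fail to be flat only if it contains both $(p,i)$ and $(q,i)$. In that case $\alpha_j(q),\alpha_{j+1}(q)\in I_j$ by Lemma \ref{lem:turn}, so $|w_{j+1}-w_j|<2L$. Thus $w^{(k)}$ is not spread for any $k\notin\{j,j+1\}$, and $\alpha_k(p)=w_k=\alpha_k(q)$ for these $k$. So the turn is flat.
\end{proof}

Call an index $i$ \emph{critical} for $p$ if $(\alpha_i(p)\bmod K)<d$, and then call $K\lfloor\alpha_i(p)/K\rfloor$ its \emph{wall}. If $i$ is not critical, then $\lfloor\cdot/K\rfloor$ is constant on $W_i(p)$. Call $p$ \emph{exceptional} if it has
\begin{itemize}
\item at least three critical indices, or
\item two critical indices, one of whose walls is $0$ or $-K$ modulo $L$, or
\item two critical indices with the same wall.
\end{itemize}

\begin{lemma}
\label{lem:exists}
Every point of $S'$ that is not exceptional has an address in $T$.
\end{lemma}

\begin{proof}
Let $p$ be such a point, and let $w$ range over $W=W_1(p)\times\dots\times W_d(p)$. Then $\phi_k(p,w^{(k)})$ depends only on the entries $w_i$ with $i$ critical and $i\neq k$. So it is enough to solve the equations $w_i=\phi_i(p,w^{(i)})$ for the critical indices; the other equations then define the other entries. This is immediate if there is at most one critical index.

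Suppose there are two, $i$ and $j$. The equations take the form $w_i=F(w_j)$ and $w_j=G(w_i)$. Neither wall is $0$ or $-K$ modulo $L$. So whether $w^{(i)}$ is spread, and its type if it is, do not depend on $w\in W$, and the same holds for $w^{(j)}$. Increasing $w_j$ therefore only shrinks the family of $w^{(i)}$-chains. Thus $F$ is nonincreasing, and so is $G$. The map $F\circ G$ is a nondecreasing map of the finite interval $W_i(p)$ to itself, so it has a fixed point. This gives an address $w$.

It remains to show that $w$ is nondecreasing. If $w_i>w_{i+1}$, then
$$\alpha_{i+1}(p)-d<w_{i+1}<w_i\leq\alpha_i(p)\leq\alpha_{i+1}(p).$$
A multiple of $K$ in $(w_{i+1},w_i]$ would be a common wall of $i$ and $i+1$, so there is none. Hence $\lfloor w^{(i)}/K\rfloor=\lfloor w^{(i+1)}/K\rfloor$, and $w_i=\phi_i(p,w^{(i)})\leq\phi_{i+1}(p,w^{(i+1)})=w_{i+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:address}]
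By \eqref{eq:count} and the injectivity of $\alpha$, the number of exceptional points is
$$O\Bigl(\Bigl(\frac{dn}{K}\Bigr)^3\frac{d^2}{n^2}+\frac{dn}{L}\cdot\frac{dn}{K}\cdot\frac dn+\frac{d^2n}{K}\cdot\frac dn\Bigr)U=O(d^5n^{-1/11}U).$$
Choose an address $w\in T$ for each other point of $S'$. These addresses are distinct by Lemma \ref{lem:injective}, and at most $\binom{n-1}{d}$ of them have $w_d\leq n-d-1$.

Suppose that $w_d\geq n-d$. As $\alpha_d(p)-d+1\leq n-d-1$ for all $p$, and $S'$ has no long tame chain, the vector $w^{(d)}$ is not spread. So two of its entries differ by less than $3L$, or one of its entries is less than $3L$, greater than $n-3L$, or at least $L-K$ modulo $L$. There are $O(nL)$ such pairs of values and $O(L+nK/L)=O(L)$ such single values, and fewer than $d$ values of $w_d$. By \eqref{eq:count}, the number of these addresses is
$$O\Bigl(dnL\cdot\frac{d^2}{n^2}+dL\cdot\frac dn\Bigr)U=O(d^3n^{-1/11}U).$$
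Adding the three counts completes the proof.
\end{proof}

\section{Closing a cup with a cap}
\label{sec:closing}

A long chain and a cap of length $d$ with the same endpoints bound a convex polygon with at least $n$ vertices. We build such a cap from two shorter caps, one at each end of the chain.

\begin{definition}
A \emph{start} is a point $p\in S$ with $\alpha_1(p)\leq d-2$. It is \emph{good} if there are points $p=p_0,p_1,\dots,p_{d-1}$ in $S$ with
$$\alpha(p_k)-\alpha(p_{k-1})\in\{t\,\ee_{d+1-k}:1\leq t\leq K\}\qquad(1\leq k\leq d-1).$$
An \emph{end} is a point $q\in S$ with $\alpha_d(q)\geq n-d$. It is \emph{good} if there are points $q=q_0,q_1,\dots,q_{d-1}$ in $S$ with
$$\alpha(q_{k-1})-\alpha(q_k)\in\{t\,\ee_k:1\leq t\leq K\}\qquad(1\leq k\leq d-1).$$
The remaining starts and ends are \emph{bad}.
\end{definition}

\begin{lemma}
\label{lem:bad}
There are $O(d^3U/K)$ bad starts and bad ends.
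\end{lemma}

\begin{proof}
View the starts as elements of $T$. For $2\leq i\leq d$, let $\sigma_i$ send a start to the next start on the line through it in direction $\ee_i$, provided that there is one within distance $K$. This partial map is injective, and it is undefined at no more than $n/K+1$ starts on each line. By \eqref{eq:count}, at most $d\binom{n+d-4}{d-2}\leq d^2U/n$ lines in direction $\ee_i$ contain a start. So $\sigma_2\circ\dots\circ\sigma_d$ is defined at all but $O(d^3U/K)$ starts, and the starts at which it is defined are good. For ends, use the directions $-\ee_1,\dots,-\ee_{d-1}$ in the same way.
\end{proof}

The next lemma is the geometric step of the proof. Its hypothesis plays the role of the lacing condition in \cite{Baek}. Hu, Shao, and Shen \cite{HSS} also join two caps along their common tangent and bound the number of edges lost; here we need to lose none of the $d$ edges required.

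\begin{lemma}
\label{lem:closing}
Let $p$ be a good start, $q$ a good end, and $(I_1,\dots,I_{d-1})$ a type. Suppose that for each $1\leq j\leq d-1$ the numbers $\alpha_j(q)$ and $\alpha_{j+1}(p)$ lie in $I_j$ and satisfy $\alpha_j(q)\leq\alpha_{j+1}(p)$. Then $S$ has a cap of length $d$ from $p$ to $q$.
\end{lemma}

\begin{proof}
Take the points $p_k$ and $q_k$ of the definition. For all $i$ and $k$,
$$\alpha_i(p)\leq\alpha_i(p_k)\leq\alpha_i(p)+K<\alpha_i(q)-K\leq\alpha_i(q_k)\leq\alpha_i(q),$$
where the middle inequality comes from the spacing of the intervals of a type. By Lemma \ref{lem:alpha}(4),
$$p_0<\dots<p_{d-1}<q_{d-1}<\dots<q_0,$$
with $s(p_{k-1}p_k)=d+1-k$ and $s(q_kq_{k-1})=k$. For $1\leq k\leq d-2$, Lemma \ref{lem:alpha}(3) gives
\begin{gather*}
\lambda(p_kp_{k+1})\leq\alpha_{d-k}(p)+K\leq\alpha_{d+1-k}(p)<\lambda(p_{k-1}p_k),\\
\lambda(q_kq_{k-1})\leq\alpha_k(q)\leq\alpha_{k+1}(q)-K<\lambda(q_{k+1}q_k).
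\end{gather*}
So $P=p_0\cdots p_{d-1}$ and $Q=q_{d-1}\cdots q_0$ are caps by Lemma \ref{lem:alpha}(2).

Let $p_kq_l$ be the edge of the upper convex hull of $P\cup Q$ that joins $P$ to $Q$. All other points of $P\cup Q$ lie below its line. Hence $p_0\cdots p_kq_l\cdots q_0$ is a cap, of length $k+l+1$. Suppose for contradiction that $k+l\leq d-2$, so that $p_{k+1}$ and $q_{l+1}$ exist.

The slope of $p_kq_l$ is greater than that of $p_kp_{k+1}$. So a cup with last edge $p_kp_{k+1}$ remains a cup when its last point is replaced by $q_l$, and
$$\lambda(p_kq_l)\geq\lambda(p_kp_{k+1})>\alpha_{d-k}(p).$$
The slope of $p_kq_l$ is less than that of $q_{l+1}q_l$. So a cap with first edge $p_kq_l$ remains a cap when its first point is replaced by $q_{l+1}$. Thus $s(p_kq_l)\leq s(q_{l+1}q_l)=l+1\leq d-k-1$, and
$$\lambda(p_kq_l)\leq\alpha_{d-k-1}(q_l)\leq\alpha_{d-k-1}(q)\leq\alpha_{d-k}(p).$$
The two estimates contradict each other.
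\end{proof}

\section{Splicing long chains}
\label{sec:splicing}

\begin{theorem}
\label{thm:hitting}
If $|S|\geq\binom{n-1}{d}$, then some set of $O(d^5n^{-1/11}U)$ points of $S$ meets every long tame chain.
\end{theorem}

Lemma \ref{lem:closing} closes up a long chain whose last track is at most its first track. The track of a tame chain may instead go up by $2K$. We will compensate for this in the $j$th entry by crossing over, during the $j$th turn, to another long chain with a much smaller $j$th entry. Put $R=4dK$.

\begin{definition}
The $j$th turn of a chain \emph{drops} if it has flags $f$ and $f'$, in this order, with $\tau_j(f)\geq\tau_j(f')+R$. The \emph{$j$th tail} of the chain consists of the flags whose time exceeds $\max I_j$. The $0$th tail consists of all flags.

For $0\leq j\leq d-1$, a long chain with a type has \emph{rank $j$} if
\begin{itemize}
\item its turns $1,\dots,j$ drop and its turns $j+1,\dots,d-1$ are flat, and
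\item its rise is at most $2(j+1)K$, and the rise of its $j$th tail is at most $2K$.
\end{itemize}
\end{definition}

The chains of rank $0$ are the long tame chains. By Lemmas \ref{lem:lag} and \ref{lem:turn}(2), a chain of any rank runs from a start to an end.

\begin{lemma}
\label{lem:top}
No chain of rank $d-1$ runs from a good start to a good end.
\end{lemma}

\begin{proof}
Suppose that such a chain runs from $p$ to $q$. Its first and last flags are $(p,1)$ and $(q,d)$, and its rise is at most $2dK=R/2$. If $f$ and $f'$ witness that the $j$th turn drops, then
$$\alpha_{j+1}(p)=\tau_j(p,1)\geq\tau_j(f)-R/2\geq\tau_j(f')+R/2\geq\tau_j(q,d)=\alpha_j(q).$$
Lemma \ref{lem:closing} gives a cap of length $d$ from $p$ to $q$, so $S$ contains an $n$-gon.
\end{proof}

From now on we identify each point of $S$ with its $\alpha$-statistic.

\begin{definition}
Take a type $(I_1,\dots,I_{d-1})$, an index $j$, and numbers $y_k\in I_k$ for $k\neq j$. The set
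$$\Pi=\{(y_1,\dots,y_{j-1},u,v,y_{j+1},\dots,y_{d-1}) : u,v\in I_j,\ u\leq v\}\subseteq T$$
is a \emph{$j$-slice}. We abbreviate its elements to $(u,v)$, and write $h(\Pi)$ for its number of holes.

A \emph{$j$-step} in $\Pi$ is an edge of label $j$ from $(u,v)$ to $(u+1,v)$ or $(u+1,v-1)$. A \emph{$(j+1)$-step} is an edge of label $j+1$ from $(u,v)$ to $(u,v+1)$ or $(u-1,v+1)$. In both cases the two points must lie in $S\cap\Pi$.
\end{definition}

An element of a slice determines the type, the index $j$ and the numbers $y_k$, so distinct slices are disjoint. A slice is determined by $I_j$ and the multiset of the $y_k$, so by \eqref{eq:count} there are at most $(n/L)\binom{n+d-4}{d-2}\leq dU/L$ slices in all. The $j$th turn of a chain of rank $j-1$ is flat, so its points lie in one $j$-slice.

\begin{definition}
Let $C$ and $C'$ be chains of rank $j-1$ whose $j$th turns lie in the same slice $\Pi$. We say that $C$ \emph{splices into} $C'$ if these turns contain flags $(z,i)$ and $(z',i)$, respectively, such that
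\begin{itemize}
\item the two flags have the same lag,
\item $\tau_j(z,i)\geq\tau_j(z',i)+R$, and
\item there is a path of $i$-steps in $\Pi$ from $z$ to $z'$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:splice}
If $C$ splices into $C'$, then some chain of rank $j$ has the same first point as $C$ and the same $j$th tail as $C'$.
\end{lemma}

\begin{proof}
Follow $C$ up to $z$, then the path, and then $C'$ from $z'$. The labels on these three parts are at most $i$, equal to $i$, and at least $i$, so we obtain a chain $C''$. The lag is constant along $i$-steps. Hence $(z',i)$ has the same lag in $C''$ as in $C'$. So $z'$ has the same position in both chains, and $C''$ is as long as $C'$.

The chains $C$ and $C'$ have the type of $\Pi$, and so does $C''$. Its turns before the $j$th are those of $C$, its $j$th turn drops, and its $j$th tail is that of $C'$. The rise is at most $2jK$ on the first part, $0$ on the path, and $2K$ on the last part, which lies in the $(j-1)$th tail of $C'$. So the rise of $C''$ is at most $2(j+1)K$, and $C''$ has rank $j$.
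\end{proof}

The following lemma is the heart of the proof. Within a slice, a chain travels in direction $\ee_j$ up to the diagonal $u=v$, and then in direction $\ee_{j+1}$. So any two groups of chains cross each other. At a crossing, Lemma \ref{lem:alpha}(5) forces a splice in one of the two groups, unless a certain rare event occurs there.

\begin{lemma}
\label{lem:crossing}
Let $\mathcal F$ be a family of chains of rank $j-1$ whose $j$th turns lie in a slice $\Pi$ and do not drop. Suppose that no member of $\mathcal F$ splices into another. Then some set of $O\bigl(d^4K\sqrt{L+h(\Pi)}\bigr)$ points meets the $j$th turn of every member of $\mathcal F$.
\end{lemma}

\begin{proof}
Write $h=h(\Pi)$. For $C\in\mathcal F$, let $y(C)$ be the value of $\tau_j$ at the first flag of the $j$th turn. This turn does not drop and has rise at most $2K$, so $\tau_j$ stays in $(y(C)-R,y(C)+R)$ throughout it.

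Choose a maximal subfamily whose values $y(C)$ are pairwise at least $3R$ apart. List it by increasing $y(C)$ and cut it into $G$ consecutive \emph{groups} of $d$ chains, with fewer than $d$ chains left over. We will prove that
\begin{equation}
\label{eq:groups}
\binom G2\leq h+2d^2(L+h).
\end{equation}
This implies the lemma. Indeed, by maximality $y(C)$ takes at most $6Rd(G+1)=O(d^3K\sqrt{L+h})$ values on $\mathcal F$. By Lemma \ref{lem:turn}, the first flag of the turn has one of $d$ possible times, and its point is determined by its time and $y(C)$.

Let $Y_g\subseteq I_j$ be the smallest interval containing all values of $\tau_j$ on the $j$th turns of the chains in group $g$. The intervals $Y_1,\dots,Y_G$ are disjoint and increasing, and each has more than $R\geq d$ elements.

For $z=(u,v)\in S\cap\Pi$ with $v\in Y_g$, let $\Gamma(z)$ be the set of pairs $(C,\delta)$ with the following property: $C$ is in group $g$, its $j$th turn has a flag $(z_0,j)$ of lag $\delta$, and $z$ can be reached from $z_0$ by zero or more $j$-steps. For $z=(u,v)\in S\cap\Pi$ with $u\in Y_g$, define $\Delta(z)$ in the same way using flags $(z_0,j+1)$ and $(j+1)$-steps. By Lemma \ref{lem:lag}, these sets have at most $d^2$ elements. If $zz'$ is a $j$-step and the second coordinates of $z$ and $z'$ lie in the same $Y_g$, then $\Gamma(z)\subseteq\Gamma(z')$. The analogous statement holds for $\Delta$.

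\emph{Mark} an element $(u,v)\in\Pi$ if
\begin{itemize}
\item it is a hole, or
\item $\Gamma(u,v)$ and $\Gamma(u+1,v)$ are both defined and are different, or
\item $\Delta(u,v)$ and $\Delta(u,v+1)$ are both defined and are different.
\end{itemize}
The holes cut the rows of $\Pi$ (on which $v$ is constant) into at most $L+h$ segments. Consecutive points of a segment form a $j$-step by Lemma \ref{lem:alpha}(4). So $\Gamma$ only grows along a segment, and changes at most $d^2$ times on it. The same holds for $\Delta$ and the columns. Hence at most $h+2d^2(L+h)$ elements are marked. The rectangles $Y_g\times Y_{g'}\subseteq\Pi$ with $g<g'$ are disjoint, so \eqref{eq:groups} will follow once we show that each of them contains a marked element.

Suppose that $Q=Y_g\times Y_{g'}$ contains none. Then $Q\subseteq S$, the set $\Gamma$ has a constant value $\Gamma_v$ on each row of $Q$, and $\Delta$ has a constant value $\Delta_u$ on each column of $Q$. Take $u,u+1\in Y_g$ and $v,v+1\in Y_{g'}$. By Lemma \ref{lem:alpha}(5), there is either a $j$-step from $(u,v+1)$ to $(u+1,v)$, or a $(j+1)$-step from $(u+1,v)$ to $(u,v+1)$. So $\Gamma_{v+1}\subseteq\Gamma_v$ or $\Delta_{u+1}\subseteq\Delta_u$. As this holds for every such pair $u,v$, at least one of the following is true:
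\begin{enumerate}
\item[(A)] $\Gamma_v\subseteq\Gamma_{v'}$ for all $v\geq v'$ in $Y_{g'}$;
\item[(B)] $\Delta_u\subseteq\Delta_{u'}$ for all $u\geq u'$ in $Y_g$.
\end{enumerate}

Assume (A). By Lemma \ref{lem:turn}, each chain in group $g'$ has a flag with time in $Y_g$, and this flag has label $j$ and its point in $Q$. There are $d$ chains in the group and only $d-1$ possible lags. So two of these flags, say $(z,j)$ on $C$ and $(z',j)$ on $C'$ with $y(C)>y(C')$, have the same lag $\delta$. Then $(C,\delta)\in\Gamma(z)\subseteq\Gamma(z')$. Thus a path of $j$-steps leads to $z'$ from some $z_0$, where $(z_0,j)$ is a flag of lag $\delta$ in the $j$th turn of $C$. Moreover,
$$\tau_j(z_0,j)>y(C)-R\geq y(C')+2R>\tau_j(z',j)+R.$$
So $C$ splices into $C'$, contrary to the hypothesis.

Assume (B). Each chain in group $g$ has a flag with time in $Y_{g'}$, and this flag has label $j+1$ and its point in $Q$. The same argument, with $\Delta$ and $(j+1)$-steps, shows that one chain in group $g$ splices into another. This contradiction completes the proof.
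\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hitting}]
We construct subsets $D_{d-1}\subseteq D_{d-2}\subseteq\dots\subseteq D_0$ of $S$ with the following property.
\begin{itemize}
\item[$(\ast_j)$] If a chain of rank $j$ begins at a good start, then its $j$th tail meets $D_j$.
\end{itemize}
Let $D_{d-1}$ be the set of bad ends. Then $(\ast_{d-1})$ holds by Lemma \ref{lem:top}.

Suppose that $(\ast_j)$ holds for some $j\geq1$. For each $j$-slice $\Pi$, let $\mathcal F_\Pi$ be the family of chains of rank $j-1$ that begin at a good start, have their $j$th turn in $\Pi$, and have a $j$th tail that avoids $D_j$. The $j$th turn of such a chain does not drop, since otherwise the chain would also have rank $j$ and violate $(\ast_j)$. By Lemma \ref{lem:splice} and $(\ast_j)$, no member of $\mathcal F_\Pi$ splices into another. Let $D_{j-1}$ be the union of $D_j$ and the sets given by Lemma \ref{lem:crossing} for all the families $\mathcal F_\Pi$. The $(j-1)$th tail of a chain contains both its $j$th turn and its $j$th tail, so $(\ast_{j-1})$ holds.

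By $(\ast_0)$, the set $D_0$ together with the bad starts meets every long tame chain. There are at most $dU/L$ slices, they are disjoint, and there are at most $dU$ holes by \eqref{eq:holes}. The Cauchy-Schwarz inequality gives
$$\sum_\Pi\sqrt{L+h(\Pi)}\leq\sqrt{\frac{dU}{L}}\cdot\sqrt{2dU}=O\Bigl(\frac{dU}{\sqrt L}\Bigr),$$
where the sum is over the $j$-slices for all $j$. With Lemma \ref{lem:bad}, the number of points used is
$$O\Bigl(\frac{d^3}{K}+\frac{d^5K}{\sqrt L}\Bigr)U=O(d^5n^{-1/11}U),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $|S|\geq\binom{n-1}{d}$. Delete the points given by Theorem \ref{thm:hitting} and apply Theorem \ref{thm:address} to the rest. Since $U=O\bigl(\binom{n-2}{a-3}\bigr)$, the first assertion follows.

In the second assertion, the lower bound is Theorem \ref{thm:etv}. If $n=a+b-2$, the upper bound follows from the cups-caps theorem. Otherwise $n-b\leq a-3$, so that
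\begin{equation}
\label{eq:E}
E(n,a,b)\geq\binom{n-2}{a-3}+\binom{n-2}{a-2}=\binom{n-1}{a-2},
\end{equation}
and the first assertion applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
The case $n=a+b-2$ is the cups-caps theorem. Otherwise, apply Theorem \ref{thm:main} with $n-1$ in place of $n$. If $c'$ is large enough, a set with no $a$-cap and no $(n-1)$-gon has at most $\binom{n-2}{a-2}+\binom{n-3}{a-3}$ points. By \eqref{eq:E}, this is at most $E(n,a,b)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
The range \eqref{eq:range} contains $\sum_{i=0}^{a-3}\binom{n-2}{i}\geq\binom{n-2}{a-3}$ integers. For each $M$ in it, $g_a(M)\leq n$ by Theorem \ref{thm:etv}. Equality holds unless $M\leq N(n,a,n)$, and Theorem \ref{thm:main} bounds the number of such $M$.
\end{proof}

We close by noting where the argument loses. Lemma \ref{lem:exists} fails for three critical indices, because three nonincreasing maps arranged in a cycle need not have a fixed point. Discarding these points requires $K$ to be much larger than $n^{1/3}$, while Lemma \ref{lem:crossing} requires $K$ to be much smaller than $\sqrt L$. So no choice of the parameters reaches the order of the next term in Conjecture \ref{conj:etv}, and the following consequence of that conjecture remains open.

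\begin{conjecture}
For every fixed $a\geq5$, we have $N(n,a,n)=\binom{n-1}{a-2}+O_a(n^{a-4})$.
\end{conjecture}

\end{document}
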